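\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pain}[1]{\text{P}_{\mathrm{#1}}}

\begin{document}
\title{Algebraic regularisability, finite covers of Okamoto spaces\\ and the algebro-Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filipuk and Stokes regularised Takasaki's rational Painlev\'e--Calogero system by local substitutions $v\mapsto v^2$ on a bundle of rational surfaces, and identified this bundle as a double cover of Okamoto's space for the fourth Painlev\'e equation. We show that the existence of such a cover is forced by the local substitutions. If a system of any order can be regularised near each point by an algebraic substitution, and the removed boundary is inaccessible, then it is birationally a finite cover of a system with an Okamoto space, and all its solutions are algebroid. The converse also holds. For monomial substitutions the cover is Galois. For Hamiltonian systems on rational surfaces we deduce inaccessibility from the geometry of the boundary divisor, so that the algebro-Painlev\'e property follows from the defining manifold alone. This answers a question of Filipuk and Stokes.
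\end{abstract}

\tableofcontents

\section{Introduction}

Solutions of a nonlinear ordinary differential equation in the complex domain usually branch at points that depend on the initial data. The Painlev\'e property forbids this. The algebro-Painlev\'e property allows it, but requires every solution to be algebraic over the meromorphic functions on the universal cover of the complement of the fixed singularities. This is a global requirement: a solution with only square-root branch points will typically still have infinitely many sheets.

In order one, Painlev\'e reduced rational equations with finite movable branching to Riccati equations; see \cite{Hal} for an account. In order two, Halburd and Kecker \cite{HK} studied two-valued solutions of a particular class of equations. Halburd \cite{Hal} decided the property for the Lane--Emden equation and found necessary conditions for a large rational family. For equations whose movable singularities are locally algebraic \cite{FH}, analogues of Okamoto's spaces of initial conditions \cite{Ok} have been constructed in \cite{KF,FS2,DK1,DK2}. These constructions do not bound the number of sheets.

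The closest work to ours is that of Filipuk and Stokes \cite{FS} on Takasaki's equation \cite{Tak}
\begin{equation}\label{tak}
q''=\frac{3q^5}{64}+\frac{tq^3}{2}+(t^2-\alpha)q+\frac{8\beta}{q^3}.
\end{equation}
They constructed a bundle of open rational surfaces on which, near every point, the system is either regular or of the form
\begin{equation}\label{mono}
u'=R_1(t,u,v^m),\qquad v'=v^{1-m}R_2(t,u,v^m),
\end{equation}
with $m=2$. Using the known substitution $w=q^2/4$, they described this bundle as a double cover of Okamoto's space for $\pain{IV}$. They found charts of the form \eqref{mono} for four more equations, each already known to reduce to one with the Painlev\'e property. On this evidence they proposed a link between regularisability and the algebro-Painlev\'e property. They asked whether the latter can be proved from the manifold alone, and suggested carrying out the construction for equations with no such reduction.

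In this paper we establish the link for systems of every order and for arbitrary algebraic substitutions. No global transformation is assumed, and the substitutions at different points need not be related to one another.

\subsection{Regularisability and inaccessibility}

Let $B\subset\C$ be a domain with coordinate $t$, and let $K$ be its field of meromorphic functions. A \emph{system} of order $n$ is a normal irreducible complex space $\X$, projective over $B$ with $n$-dimensional fibres, together with a meromorphic vector field $\delta$ such that $\delta t=1$. The field $L$ of meromorphic functions on $\X$ is finitely generated over $K$, of transcendence degree $n$. For equations $x'=R(t,x)$ rational in $x\in\C^n$ we have $L=K(x_1,\dots,x_n)$, and $\X$ is typically a blowup of $(\p^1)^n\times B$.

Fix a closed analytic subset $D\subsetneq\X$ and put $E=\X\setminus D$. Let $E^\circ$ be the set of smooth points of $E$ at which $\delta$ is holomorphic. A \emph{solution} is a maximal integral curve of $\delta$ in $E^\circ$.

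\begin{definition}\label{defreg}
The system is \emph{algebraically regularisable at} $p$ if there are holomorphic germs $z_1,\dots,z_k$ at $p$, algebraic over $L$, such that the map germ $(t,z)$ is finite and
\[
\delta z_i=a_i(t,z),\qquad a_i\text{ holomorphic at }(t(p),z(p)).
\]
It is \emph{algebraically regularisable on} $E$ if this holds at every point of $E$ and no component of the polar set of $\delta$ in $E$ lies in a fibre of $t$.
\end{definition}

The last condition says that fixed singularities have been removed from $B$. We call the system \emph{monomially regularisable} on $E$ if at each point either $\delta$ is holomorphic, or there is a chart $(t,u_1,\dots,u_{n-1},v)$ with $L=K(u,v)$ in which \eqref{mono} holds, with $R_1,R_2$ holomorphic and $R_2(t,u,0)\not\equiv0$. This is the situation of \cite{FS}. It is the special case $z=(u,v^m)$ of Definition~\ref{defreg}.

\begin{definition}
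A \emph{trajectory} is a continuous lift to $E$ of a segment $[t_0,t_1)$, where $[t_0,t_1]\subset B$, along which every local holomorphic first integral of $\delta$ is locally constant. The set $D$ is \emph{inaccessible} if every trajectory has an accumulation point in $E$ over $t_1$. If in addition $\delta$ is holomorphic on $E$, we call $E$ an \emph{Okamoto space}.
\end{definition}

In $E^\circ$ a trajectory is just a solution continued along a segment; at a branch point it may follow any branch. On an Okamoto space the flow trivialises $E$ over the universal cover $\tilde B$. Every element of $L$ is then meromorphic on $\tilde B$ along solutions, so the system has the Painlev\'e property. Some condition on $D$ is clearly needed, since every system is regular away from its polar set.

\subsection{Main results}

Say that $f\in L$ has \emph{no movable branching} if it is single-valued over $\tilde B$ along each solution not contained in its polar set. By continuity it is enough to test general solutions, so the notion does not depend on the birational model $\X$.

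\begin{theorem}\label{main}
Suppose that the system is algebraically regularisable on $E$ and that $D$ is inaccessible.
\begin{enumerate}
\item[(a)] The elements of $L$ with no movable branching form a subfield $L_0$ of finite index $N$. It is the function field of a system $(\X_0,\delta_0)$ over $B$ that has an Okamoto space. Thus there is a map $\varphi:\X\dashrightarrow\X_0$ of degree $N$ taking $\delta$ to $\delta_0$.
\item[(b)] Every solution is algebroid over $\tilde B$ with at most $N$ sheets. If $B=\C$, the solutions through an open dense set of points have exactly $N$ sheets.
\item[(c)] If the system is monomially regularisable on $E$, the birational maps $v\mapsto e^{2\pi i/m}v$ of the various charts generate a finite group $G$, and $L/L_0$ is Galois with group $G$.
\end{enumerate}
Conversely, suppose a system maps with finite degree onto one that has an Okamoto space. Then, after a discrete set is removed from $B$, it has a birational model satisfying the hypotheses.
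\end{theorem}

Our second result replaces inaccessibility by algebraic conditions. Let $n=2$, and let $\{x=0\}$ be a divisor in coordinates $(t,x,y)$ at a general point. We call it \emph{vertical} if along it $\delta y$ has a pole of some order $k\ge1$ and $\delta x/x$ has a pole of order at most $k$. This means that the divisor is swept out by leaves lying in fibres, which is the usual reason for removing it.

\begin{theorem}\label{ham}
Let $\X\to B$ be a smooth family of rational surfaces, and let the system be algebraically regularisable on $E=\X\setminus D$. Let $F$ be the closure of the polar set of $\delta$ in $E$. Assume the following.
\begin{enumerate}
\item[(H1)] $D$ is a divisor whose components $D_i$ have irreducible fibres, and near $D$ the divisor $D\cup F$ has simple normal crossings relative to $B$.
\item[(H2)] There is a closed meromorphic $2$-form $\Omega$ on $\X$, holomorphic on $E$, with $i_\delta\Omega=0$. Its restriction $\omega$ to the fibres has no zeros in $E\setminus F$.
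\item[(H3)] Each $D_i$ is vertical. In each fibre $D$ is connected and the matrix $(D_i\cdot D_j)$ is negative semi-definite.
\end{enumerate}
Then $D$ is inaccessible over the complement of a discrete subset of $B$, and Theorem~\ref{main} applies there. Moreover, over a finite extension of $K$, the field $L_0$ is the function field of a smooth rational surface $Y$ on which $-\dv\omega$ is effective and has intersection number zero with each of its components.
\end{theorem}

Hypothesis (H2) describes a global Hamiltonian structure: in a chart where $\omega$ does not depend on $t$, one has $\Omega=\omega+dH\wedge dt$ for a Hamiltonian $H$. The condition on $Y$ is the one that defines the generalised Halphen surfaces in Sakai's theory \cite{Sak}. So the relation found in \cite{FS} between the Takasaki and Okamoto surfaces holds throughout this class.

\subsection{Outline of the paper}

Section~\ref{sec2} describes the local monodromy at a movable branch point and shows that it is algebraic. Section~\ref{sec3} contains the main step, which is that these monodromies generate only finitely many branches. In Section~\ref{sec4} we construct the Okamoto space of the quotient and prove Theorem~\ref{main}. Theorem~\ref{ham} is proved in Section~\ref{sec5}. Section~\ref{sec6} treats the Takasaki system and gives examples that mark the limits of the results.

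\section{Local geometry of regularisable systems}\label{sec2}

In Sections~\ref{sec2}--\ref{sec5} the system is algebraically regularisable on $E$.

\subsection{Standard neighbourhoods}

Let $p\in E$ and let $z$ be as in Definition~\ref{defreg}. Let $\lambda$ be the value at time $t(p)$ of the solution of $z'=a(t,z)$ through $(t,z)$. The change from $(t,z)$ to $(t,\lambda)$ is locally biholomorphic. Hence $p$ has arbitrarily small \emph{standard neighbourhoods} $V$ with a finite proper map
\[
(t,\lambda):V\longrightarrow\Delta\times W,\qquad\delta\lambda=0,
\]
where $\Delta$ is a disc, $W\subset\C^k$ is a ball, and $p$ is alone in its fibre.

We use two consequences. First, by properness, a trajectory that meets $V$ stays in $V$ while $t$ stays in $\Delta$. In particular a trajectory that accumulates at $p$ converges to $p$. Second, the local solution through $x\in V\cap E^\circ$ lies in an irreducible component $C_x$ of a level set of $\lambda$, and $C_x$ is a finite branched cover of $\Delta$.

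\subsection{Transverse hypersurfaces and local monodromy}

Let $F$ be an irreducible hypersurface not contained in a fibre. Let $v$ be a local equation of $F$, and let $m-1\ge0$ be the order of the pole of $\delta$ along it. We call $m$ the \emph{index} of $F$ and put $\partial=v^{m-1}\delta$. A point of $F$ is \emph{ordinary} if $\X$ and $F$ are smooth there, $\partial$ is holomorphic there, and $\partial v\neq0$. We call $F$ \emph{transverse} if it has ordinary points.

At an ordinary point we can straighten $\partial$. Since $\partial t=v^{m-1}$, we obtain coordinates $(c,s)\in\C^n\times\C$ with
\begin{equation}\label{box}
F=\{s=0\},\qquad\delta c=0,\qquad t=\theta(c)+s^m.
\end{equation}
The \emph{local monodromy} is $\sigma(c,s)=(c,e^{2\pi i/m}s)$. It preserves $t$, $\delta$ and all local first integrals, and it does not depend on the choice of coordinates. In a chart of the form \eqref{mono} it is the map $v\mapsto e^{2\pi i/m}v$. Indeed, that map preserves $t$ and $\delta$ and fixes $F$ pointwise, so it preserves $c$ and $s^m$.

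\begin{lemma}\label{alg}
Every component of the polar set of $\delta$ that meets $E$ is transverse. At an ordinary point in $E$ of any transverse hypersurface, $\sigma^*f$ is algebraic over $L$ for all $f\in L$.
\end{lemma}

\begin{proof}
Let $F$ be a polar component meeting a standard neighbourhood. The map $(t,\lambda)$ is finite, so its restriction to $F$ is an immersion at general points. There $\partial$ is nonzero, and it annihilates $\lambda$ and, on $F$, also $t$. Hence it is not tangent to $F$.

At an ordinary point, $\sigma$ preserves $t$ and $\lambda$, and therefore $z$. As $(t,z)$ is finite, $K(z)$ has transcendence degree at least $n$ over $K$. The $z_i$ are algebraic over $L$, so $L$ is algebraic over $K(z)$. Now $\sigma^*f$ satisfies the same polynomial over $K(z)$ as $f$.
\end{proof}

We call the polar components that meet $E$ the \emph{branching divisors}. There are finitely many, because they dominate $B$ and $\X$ is proper over $B$. All other transverse hypersurfaces meeting $E$ have index one.

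A divisorial valuation of $L/K$ is the order of vanishing along a hypersurface, dominating $B$, in some normal birational model. We call the valuation transverse if that hypersurface is transverse. Until the end of Section~\ref{sec3} we assume only the following consequence of inaccessibility.
\begin{enumerate}
\item[(P)] For $t_0$ outside a discrete subset of $B$, if $\gamma$ is a holomorphic map from a disc to $\X$ with $t(\gamma(s))=t_0+s^m$ which sends the punctured disc into a solution, then $\gamma(0)\in E$.
\end{enumerate}

\begin{lemma}\label{visible}
Every transverse valuation of $L$ is given by a hypersurface of $\X$ that meets $E$.
\end{lemma}

\begin{proof}
Realise the valuation on a model with a birational morphism $\psi$ to $\X$. Take coordinates \eqref{box} at a general point of its hypersurface, so that $\psi$ embeds $\{s\ne0\}$ in $E^\circ$. By (P), $\psi(c,0)\in E$, and after shrinking we may assume that $\psi$ takes values in a standard neighbourhood. The map $(t,\lambda)\circ\psi$ has generic rank $n+1$, and $\lambda\circ\psi$ depends only on $c$. Hence $\lambda\circ\psi$ has generic rank $n$ on $\{s=0\}$, and $\psi$ does not contract this hypersurface. Since $\X$ is normal, the image defines the same valuation.
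\end{proof}

\section{Finiteness of the global monodromy}\label{sec3}

Extend $\delta$ to an algebraic closure $\bar L$ of $L$. Let $\mathcal A$ be the group of $K$-automorphisms of $\bar L$ that commute with $\delta$, with the topology of pointwise convergence. The subgroup $U=\Gal(\bar L/L)$ is compact. It is also open, because $L$ is finitely generated over $K$. The idea is to place the local monodromies in a relatively compact subset of $\mathcal A$ that is closed under conjugation.

\subsection{Local monodromy as inertia}

Let $\mathcal V$ be the set of valuations of $\bar L$, up to equivalence, whose restriction to $L$ is divisorial and transverse.

A finite extension of function fields has the form $(u,v)\mapsto(u,v^e)$ at a general point of a divisor $\{v=0\}$. Under such a map, first integrals that are coordinates on the divisor pull back to first integrals with the same property. A nonvanishing vector field tangent to the divisor lifts to one with the same property. So a divisorial valuation is transverse if and only if its extensions are. Applying this to $L\subset L\cdot gL\supset gL$ shows that every $g\in\mathcal A$ preserves $\mathcal V$.

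For $\nu\in\mathcal V$, let $I_\nu$ be the group of elements of $\mathcal A$ that preserve the valuation ring of $\nu$ and act trivially on its residue field. Put
\[
S=\{1\}\cup\bigcup_{\nu\in\mathcal V}I_\nu .
\]
This set is closed under inversion and under conjugation by $\mathcal A$.

By Lemma~\ref{visible}, each $\nu\in\mathcal V$ lies over a hypersurface $F$ meeting $E$. Choose an ordinary point of $F$ in $E$, and let $L^a$ be the algebraic closure of $L$ in the field of meromorphic germs there. All extensions of $\nu|_L$ to $\bar L$ are conjugate under $U$. We may therefore embed $L^a$ in $\bar L$ over $L$ so that $\nu$ restricts to the order of vanishing in $s$.

\begin{lemma}\label{inertia}
Let $m$ be the index of $F$. The restrictions to $L$ of the elements of $I_\nu$ are exactly the $m$ maps $(\sigma^*)^j$, $0\le j<m$.
\end{lemma}

\begin{proof}
We first show that there are at most $m$ restrictions. Take finitely many $g_i\in I_\nu$ and let $L'$ be the compositum of $L$ and the $g_iL$. Realise $\nu|_{L'}$ by a transverse hypersurface $F'$ in a model of $L'$. The inclusion of $L$ and the maps $g_i$ define meromorphic maps $\psi,\psi_i$ from this model to $\X$ which preserve $t$ and $\delta$. They are holomorphic at a general point of $F'$. They map $F'$ onto $F$ and agree on $F'$, since $g_i\in I_\nu$.

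Take coordinates \eqref{box} on $\X$ at the image point. The first integrals $c\circ\psi$ and $c\circ\psi_i$ agree on the transverse hypersurface $F'$, so they are equal. Then $(s\circ\psi_i)^m=(s\circ\psi)^m$, and $\psi_i=\sigma^{j_i}\circ\psi$ for some $j_i$. This proves the bound.

By Lemma~\ref{alg}, $\sigma^*$ restricts to an automorphism of $L^a$ of finite order. It commutes with $\delta$ and acts trivially on the residue field. Let $L^b$ be its fixed field. Inertia groups map onto inertia groups under restriction to a Galois subextension, so $\sigma^*$ extends to an element $g$ of the inertia group of $\nu$ in $\Gal(\bar L/L^b)$. The derivations $\delta$ and $g\delta g^{-1}$ agree on the $\delta$-stable field $L^b$, and hence on $\bar L$. Thus $g\in I_\nu$. The $m$ powers of $\sigma^*$ are distinct on $L$, since $L$ contains local coordinates.
\end{proof}

\subsection{The field of invariants}

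Dietzmann's lemma \cite{Die} says that a finite, conjugation-invariant set of torsion elements generates a finite group. Topological versions go back to U\v{s}akov \cite{Ush}. We prove the form we need.

\begin{lemma}\label{dietz}
Let $U$ be a compact open subgroup of a topological group. Let $S\ni1$ be a relatively compact set, closed under inversion and conjugation. Suppose that $g^M\in U$ for all $g\in S$ and some fixed $M\geq1$. Then $U$ has finite index in the group $\langle S\rangle U$.
\end{lemma}

\begin{proof}
The relation $g^M\in U$ holds on the closure of $S$. By continuity and compactness we can cover $S$ by open sets $W_1,\dots,W_r$ such that any product of $M$ elements of a single $W_j$ lies in $U$.

Consider a coset $g_1\cdots g_kU$ with $g_i\in S$ and $k>r(M-1)$. Some $M$ of the letters lie in one $W_j$. Move these letters to the right end, rightmost first, using $ab=(aba^{-1})a$. They are unchanged, and the other letters are replaced by conjugates, which are again in $S$. The product of the $M$ chosen letters is absorbed in $U$, so the coset has a shorter representative.

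Hence $\langle S\rangle U=S^{r(M-1)}U$ is relatively compact, and is a finite union of cosets of $U$. It is a group because $\langle S\rangle$ is normal.
\end{proof}

We now define
\[
L_0=\{f\in L:\ \sigma^*f=f\text{ along every branching divisor}\}.
\]
In Section~\ref{sec4} we check that this is the field in Theorem~\ref{main}.

\begin{proposition}\label{finite}
The field $L_0$ is $\delta$-stable and has finite index in $L$, and $\Gal(\bar L/L_0)=\langle S\rangle U$. In the monomial case $L/L_0$ is Galois, with group generated by the maps $v\mapsto e^{2\pi i/m}v$.
\end{proposition}

\begin{proof}
Let $F_1,\dots,F_r$ be the branching divisors, with indices $m_i$, and choose $\nu_i\in\mathcal V$ over $F_i$. If $\nu$ lies over none of them, then $I_\nu\subset U$ by Lemma~\ref{inertia}. If $\nu$ lies over $F_i$, then $I_\nu$ is conjugate under $U$ to $I_{\nu_i}$, which meets exactly $m_i$ left cosets of $U$. So $S$ lies in a finite union of double cosets $UgU$ and is relatively compact. Each $I_\nu\cap U$ has index at most $\max(1,m_1,\dots,m_r)$ in $I_\nu$, so we may take $M$ to be the factorial of this number.

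By Lemma~\ref{dietz}, $\mathcal G=\langle S\rangle U$ is a compact group containing $U$ with finite index. By Lemma~\ref{inertia} its fixed field is $L_0$. A compact group of automorphisms is the Galois group over its fixed field, so $[L:L_0]=[\mathcal G:U]$. Since $\mathcal G$ commutes with $\delta$, the field $L_0$ is $\delta$-stable.

In the monomial case each $\sigma^*$ is an automorphism of $L=K(u,v)$. By Lemma~\ref{inertia}, $\mathcal G$ then preserves $L$ and acts on it through the group that these automorphisms generate.
\end{proof}

\section{The map to an Okamoto space}\label{sec4}

In this section $D$ is inaccessible, and $N=[L:L_0]$.

\subsection{Construction of the quotient}

The general fibres of the map defined by $L_0\subset L$ are points of the $N$-th symmetric power of $\X$ over $B$. Let $\X_0$ be the normalisation of their closure. It is a model of $L_0$, with a vector field $\delta_0$ and a map $\varphi:\X\dashrightarrow\X_0$. Each point $\mathbf x\in\X_0$ determines a cycle $x_1+\dots+x_N$ on $\X$. Let $E_0$ be the set of points whose cycles are supported in $E$.

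\begin{proposition}\label{okamoto}
$E_0$ is an Okamoto space for $\delta_0$.
\end{proposition}

\begin{proof}
\emph{General solutions become single-valued.} Let $V$ be a standard neighbourhood. Let $T$ be the set of its points that are neither in $E^\circ$ nor ordinary points of branching divisors. By normality and Lemma~\ref{alg}, $T$ is a countable union of submanifolds of dimension at most $n-1$. Since $(t,\lambda)$ is finite, $\lambda^{-1}(\lambda(T))$ has measure zero in $V$.

So for almost every $x\in V$, the map $\varphi$ is holomorphic at $x$ and the curve $C_x$ misses $T$. Such a curve is smooth, and $\varphi$ restricts to a holomorphic map on it. At each ramification point of $C_x\to\Delta$ this restriction is $\sigma$-invariant. It is therefore everywhere locally a holomorphic function of $t$. By the monodromy theorem, $\varphi|_{C_x}=\gamma\circ t$ for a holomorphic map $\gamma:\Delta\to\X_0$.

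\emph{The field $\delta_0$ is holomorphic on $E_0$.} Let $f$ be a bounded holomorphic function near $\mathbf x_0\in E_0$. Choose disjoint standard neighbourhoods $V_j$, over one disc $\Delta$, of the distinct points in the cycle of $\mathbf x_0$. Among the points whose cycles lie in $\bigcup V_j$, let $\mathcal N$ be the connected component containing $\mathbf x_0$. If the $V_j$ are small, $f$ is defined on $\mathcal N$.

For almost every $\mathbf x\in\mathcal N$, the map $\varphi$ is a local isomorphism at each point $x_i$ of the cycle, and the first step applies to each $x_i$. The solution $\gamma$ through $\mathbf x$ is then holomorphic on all of $\Delta$. The cycle of $\gamma(t)$ lies in the closed analytic set $\bigcup C_{x_i}$ for $t$ near the initial time, and hence for all $t\in\Delta$. So $\gamma(\Delta)\subset\mathcal N$. Cauchy's estimate for $f\circ\gamma$ now bounds the meromorphic function $\delta_0f$ on a dense subset of a neighbourhood of $\mathbf x_0$. By normality, $\delta_0f$ is holomorphic there.

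\emph{The boundary is inaccessible.} Let $\mathbf x(\tau)$ be a trajectory in $E_0$. It lies on a holomorphic integral curve, so its cycle can be written as $\sum x_i(\tau)$ with continuous $x_i$. Fix $\tau_0$ and $i$, and let $f$ be a holomorphic first integral near $p=x_i(\tau_0)$. The power sums $\sum f(x_j)^k$, taken over the points of the cycle near $p$, are holomorphic first integrals of $\delta_0$ near $\mathbf x(\tau_0)$. They are constant along the trajectory, which gives $f(x_i(\tau))=f(p)$ for $\tau$ near $\tau_0$. Thus each $x_i$ is a trajectory and converges in $E$. Therefore $\mathbf x(\tau)$ accumulates in $E_0$.
\end{proof}

It follows that elements of $L_0$ have no movable branching. Conversely, \eqref{box} shows that a function with no movable branching is invariant under each $\sigma$. Together with Proposition~\ref{finite}, this proves parts (a) and (c) of Theorem~\ref{main}.

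For the converse statement of the theorem, let $L$ be a finite extension of the function field of a system with Okamoto space $E_0\subset\X_0$. Take for $\X$ the normalisation of $\X_0$ in $L$, and for $E$ the preimage of $E_0$. Remove the discrete set of times whose fibres contain a polar component of $\delta$. Global meromorphic functions that embed $E_0$ locally pull back to germs $z$ as in Definition~\ref{defreg}. Trajectories project to trajectories and $E\to E_0$ is proper, so the boundary is inaccessible.

\subsection{All solutions are algebroid}

Pull everything back to $\tilde B$, so that the integral curves in $E_0$ are sections. Let $E'\subset E^\circ$ be a dense Zariski open set on which $\varphi$ is a local isomorphism into $E_0$. There it is at most $N$-to-one. A solution that meets $E'$ lies in $E'$ outside a discrete set, and is mapped into one section. It therefore has at most $N$ points over a general $t$. Since $t$ is locally biholomorphic on it, the same holds for every $t$. If some other solution had $N+1$ points over one time, so would all nearby solutions, by continuous dependence on initial data. So the bound holds for every solution $\Sigma$.

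Complete $\Sigma$ to a Riemann surface $\bar\Sigma$, with a holomorphic map to $E$, by adding the missing points of the normalised curves $C_x$, $x\in\Sigma$. Only countably many points are added. Let $d\le N$ be the largest number of points of $\Sigma$ over one time. It is attained on an open set. Join any $t_1$ to that set by a polygonal path which avoids $t(\bar\Sigma\setminus\Sigma)$ except possibly at $t_1$. By inaccessibility the $d$ branches continue along the path and converge in $\bar\Sigma$. The fibre over $t_1$ thus has at least $d$ points counted with multiplicity, and by maximality exactly $d$.

Hence $\bar\Sigma\to\tilde B$ is a $d$-sheeted branched covering. Every meromorphic function on $\bar\Sigma$ is algebraic, of degree at most $d$, over the meromorphic functions on $\tilde B$. This is the first assertion of (b).

\subsection{The number of sheets}

Let $B=\C$, so that the flow gives $E_0\cong\C\times M$. Let $\tilde L$ be the Galois closure of $L/L_0$, with group $\Gamma$, and let $\tilde E$ be the normalisation of $E_0$ in $\tilde L$. Let $\tilde E^\circ$ be the part of $\tilde E$ lying over the smooth points outside the branch locus; it is connected. For $x\in\tilde E^\circ$, let $\Gamma_x\subset\Gamma$ be the stabiliser of the integral curve in $\tilde E^\circ$ through $x$. By perturbing loops we see that $\Gamma_x\subset\Gamma_y$ for $y$ near $x$.

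\begin{lemma}\label{hartogs}
If $\Gamma_x$ is contained in a subgroup $\Gamma'$ for all $x$ in a nonempty open set, then this holds for all $x\in\tilde E^\circ$.
\end{lemma}

\begin{proof}
We use Hartogs' lemma in the following form. If a function is holomorphic on $\Delta\times W$, with $W$ a ball, and is entire in $t$ for each $w$ in a nonempty open subset of $W$, then it is holomorphic on $\C\times W$. Indeed, if $b_k(w)$ are its Taylor coefficients, the plurisubharmonic functions $k^{-1}\log|b_k|$ are locally uniformly bounded above and tend to $-\infty$ on an open set. They therefore tend to $-\infty$ locally uniformly \cite[Theorem 3.2.12]{Hor}.

Let $O$ be the interior of $\{x:\Gamma_x\subset\Gamma'\}$, and let $x_0\in\tilde E^\circ$ be in its closure. Choose a local section $\varsigma:\Delta\times W\to\tilde E^\circ$ through $x_0$, where $W\subset M$ is a coordinate ball. The preimage of $\C\times W$ in $\tilde E$ is Stein, so it carries a holomorphic function $f$ that separates the points of the orbit of $x_0$. Put
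\[
Q(T;t,w)=\prod_{g\in\Gamma'}\bigl(T-f(g\,\varsigma(t,w))\bigr).
\]
For $w$ in a nonempty open set, continuation in $t$ permutes the factors, so the coefficients of $Q$ are entire in $t$. They are then holomorphic on $\C\times W$. For every $w\in W$ the identity $Q(f;t,w)=0$ persists along the integral curve through $\varsigma(t,w)$. Near $x_0$ this forces $\Gamma_x\subset\Gamma'$. So $O$ is closed as well as open.
\end{proof}

In any open set choose $x$ with $\Gamma_x$ maximal. The stabiliser is constant near $x$, so by the lemma $\Gamma_x$ contains every $\Gamma_y$.

By the first part of the proof of Lemma~\ref{inertia}, an element of $S$ acts on a model of $\tilde L$ as a rotation $(c,s)\mapsto(c,\zeta s)$ about a transverse hypersurface. It therefore belongs to some $\Gamma_y$. Hence, on an open dense set, $\Gamma_x$ contains the image of $\langle S\rangle$. By Proposition~\ref{finite} this image permutes the $N$ embeddings of $L$ over $L_0$ transitively. A general solution in $E$ thus passes through all $N$ points of a fibre of $\varphi$. This completes the proof of Theorem~\ref{main}.

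\section{Hamiltonian systems on rational surfaces}\label{sec5}

We now prove Theorem~\ref{ham}. Inaccessibility has been proved for particular equations by means of explicit auxiliary functions related to the Hamiltonian \cite{Takano,DJ,HJR,KF}. We follow that strategy, but obtain the auxiliary function from (H1)--(H3).

\subsection{Local Hamiltonians along the boundary}

Work near $D$. Put $\Lambda=D\cup F$ and $A=-\dv\omega-\Lambda$, and let $a_i$ be the coefficient of $D_i$ in $A$. Let $\mathcal L^k$ be the sheaf of $k$-forms along the fibres with logarithmic poles on $\Lambda$. Then $\omega$ generates $\mathcal L^2(A)$. A \emph{lift} is a local holomorphic vector field $\xi$ that is tangent to $\Lambda$ and satisfies $\xi t=1$. For a lift, put
\[
\beta_\xi=i_\xi\Omega|_{\text{fibres}}=-i_{\delta-\xi}\,\omega .
\]
By changing the lift we can alter $\beta_\xi$ by any section of $\mathcal L^1(A)$, and only by such sections.

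\begin{lemma}\label{localH}
There is a divisor $Z=\sum z_iD_i$ with $z_i>\max(0,a_i)$ and $Z\cdot D_i=0$ for all $i$, with the following property. For $t$ outside a discrete set, near each point of $D$ there is a lift with
\[
\beta_\xi=dH+\eta,
\]
where $H$ generates $\OO(Z)$ and $\eta$ is a section of $\mathcal L^1$. If $A\ge0$, then $\eta=0$.
\end{lemma}

\begin{proof}
At a general point of $D_i=\{x=0\}$ we have $\omega=u\,x^{-a_i}\frac{dx}{x}\wedge dy$ with $u$ a unit. For $\xi=\partial_t$,
\begin{equation}\label{beta}
\beta_\xi=u\,x^{-a_i}\Bigl(\delta y\,\frac{dx}{x}-\frac{\delta x}{x}\,dy\Bigr).
\end{equation}
Let $k_i\geq1$ be the pole order of $\delta y$, and set $z_i=a_i+k_i$. Since $D_i$ is vertical and $\Omega$ is holomorphic on $E$, the form $\beta_\xi$ is a section of $\mathcal L^1(Z)$. Its residue along $D_i$ is not identically zero. It does not depend on $\xi$, because $z_i>a_i$. The residues therefore define a section $h_i$ of $\OO(Z)|_{D_i}$. Remove the times at which some $h_i$ vanishes on a whole fibre. Then $Z\cdot D_i\ge0$.

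Write $Z=Z^+-Z^-$, with $Z^\pm$ effective and without common components. A $2$-form on a rational surface has a pole, so some $a_i\ge0$ and $Z^+\ne0$. Also
\[
(Z^+)^2=Z\cdot Z^++Z^-\cdot Z^+\ge0 .
\]
Semi-definiteness gives $Z^+\cdot D_i=0$ for all $i$. Since $D$ is connected, $Z^+$ then contains every $D_i$. So $Z=Z^+$, and each $h_i$ is a section of a bundle of degree zero on each fibre and has no zeros.

Choose coordinates in which $\Lambda$ is $\{x=0\}$ or $\{xy=0\}$, and start with $\xi=\partial_t$. As $\Omega$ is closed, $d\beta_\xi=\partial_t\omega$ is a section of $\mathcal L^2(A)$. Expand $\beta_\xi$, in the logarithmic basis, as a Laurent series in the one or two variables that define $\Lambda$. The fibrewise differential preserves the multidegree. Remove the terms belonging to $\mathcal L^1(A)$ by changing the lift. Each remaining term is closed.

A closed term of nonzero multidegree is exact: contract it with $x\partial_x$ or $y\partial_y$ and divide by the corresponding nonzero degree. The sum $H$ of these primitives converges and is a section of $\OO(Z)$. The term of degree zero is $\eta$, and it has been removed if $A\ge0$. Finally $h_i=-z_iH|_{D_i}$ as sections of $\OO(Z)|_{D_i}$, so $H$ is a generator.
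\end{proof}

Since $\beta_\xi(\delta-\xi)=0$, the lemma gives
\begin{equation}\label{dH}
\delta H=\xi H-\eta(\delta-\xi),\qquad\text{with }\xi H/H\text{ holomorphic}.
\end{equation}
Suppose that a solution with $t=t_0+s^m$ ended on $D$ at $s=0$. Then $H$ would have a pole of some order $k\ge1$ in $s$. The left side of \eqref{dH} would have a pole of order $k+m$, and the right side one of order at most $\max(k,m)$. This is impossible. Hence (P) holds, and $[L:L_0]<\infty$ by Proposition~\ref{finite}.

The lemma also gives
\begin{equation}\label{shape}
\Omega=H\Bigl(dt\wedge\frac{dH}{H}+\vartheta\Bigr),
\end{equation}
where $\vartheta$ is a logarithmic $2$-form on $\X$ whose coefficients vanish on $D$. This shape is preserved by pullback. Let $\nu$ be a divisorial valuation of a finite extension of $L$, centred in $D$. By \eqref{shape}, $\Omega$ has logarithmic pole order $\nu(Z)>0$ along $\nu$, and comparison with \eqref{beta} shows that $\nu$ is vertical. Along valuations not centred in $D$, the form $\Omega$ is holomorphic.

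\subsection{The quotient surface}

In the coordinates \eqref{box} we have $\Omega=w(c)\,dc_1\wedge dc_2$, which is $\sigma$-invariant. If we write $\omega=f\,dg_1\wedge dg_2$ with $g_1,g_2\in L_0$, it follows that $f\in L_0$. So $\omega$ and $\Omega=i_\delta(dt\wedge\omega)$ are defined over $L_0$.

Extend scalars to $\bar K$, and let $X$ be the generic fibre of $\X$. Everything below is defined over a finite extension of $K$. It therefore gives smooth families over a finite cover of the complement of a discrete subset of $B$.

\begin{lemma}\label{quot}
The field $L_0$ has a smooth rational model $Y$ on which $-\dv\omega$ is effective, has connected support $D_Y$, and is orthogonal to each of its components. The divisorial valuations of $L$ centred in $D$ are exactly those whose restrictions are centred in $D_Y$.
\end{lemma}

\begin{proof}
Let $\tilde X$ be a smooth model of the Galois closure of $L/L_0$ that dominates $X$ and on which the Galois group $\Gamma$ acts. By \eqref{shape}, the pullback of $Z$ to $\tilde X$ is determined by $\Omega$. It is therefore $\Gamma$-invariant and comes from a $\mathbb Q$-divisor on $\tilde X/\Gamma$. Let $Z_Y$ be the pullback of that divisor to a resolution $Y$ of $\tilde X/\Gamma$, and let $D_Y$ be its support. Choose a smooth surface with a birational morphism $\mu$ to $X$ and a morphism $\phi$ to $Y$ inducing $L_0\subset L$. Then
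\begin{equation}\label{pull}
\mu^*Z=\phi^*Z_Y .
\end{equation}
Contract $(-1)$-curves on $Y$ that are orthogonal to $Z_Y$ until none remain. This preserves \eqref{pull}. It follows that $D_Y$ is connected, that $Z_Y$ is orthogonal to its components, and that $\omega$ has no poles off $D_Y$. The last assertion of the lemma follows too. By Zariski's lemma, the intersection form on $D_Y$ is negative semi-definite, with kernel spanned by $Z_Y$.

Let $C\not\subset D$ be a curve on $X$. Let $\nu_0$ be the restriction of its valuation to $L_0$, with ramification index $e$. Then
\[
\ord_C\omega+1=e\,(\ord_{\nu_0}\omega+1).
\]
If $C$ is not a branching divisor, the left side is $1$. If $C$ is a branching divisor of index $m$, the left side is $m$ by \eqref{box}, and $m$ divides $e$ because $L_0$ is $\sigma$-invariant. In both cases
\begin{equation}\label{ordzero}
\ord_{\nu_0}\omega=0 .
\end{equation}

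Let $P\ge0$ be the part of $\dv\omega$ on $Y$ whose components are not in $D_Y$. By \eqref{ordzero}, these components are images of $\mu$-exceptional curves lying over points of $X\setminus D$. By \eqref{pull}, $P$ is disjoint from $D_Y$. So $\omega$ vanishes along every divisorial valuation centred in $P$, and \eqref{ordzero} shows that $\phi^*P$ is $\mu$-exceptional. If $P\neq0$, then all its components have negative square and $K_Y\cdot P=P^2<0$. One of them would be a $(-1)$-curve orthogonal to $Z_Y$. Hence $P=0$.

Thus $\dv\omega$ is supported in $D_Y$, and $K_Y\cdot Z_Y=0$. If $D_Y$ is reducible, each component $C$ has $C^2<0$ and is not a $(-1)$-curve, so $K_Y\cdot C\ge0$. In every case we obtain $K_Y\cdot C=0$ for all components. Therefore $\dv\omega$ is a multiple of $Z_Y$. The surface $Y$ is rational by Castelnuovo's theorem, so the multiple is negative.
\end{proof}

\subsection{Inaccessibility of the boundary}

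Blow up singular points of $D_Y$, and of its successive reduced total transforms, until it has simple normal crossings. At each centre the polar divisor of $\omega$ has multiplicity at least two, so $\omega$ has a pole on each new curve.

Verticality of a divisor and holomorphy of a form along it are both unchanged by the substitution $x\mapsto x^e$. By Lemma~\ref{quot} and the remarks after \eqref{shape}, the components of $D_Y$ are vertical and $\Omega$ is holomorphic off $D_Y$. Off $D_Y$ the form $dt\wedge\Omega$ has no zeros, so $\delta$ is holomorphic there. The family of surfaces $Y$ thus satisfies (H1)--(H3) with $F=\emptyset$ and $A\ge0$.

Apply Lemma~\ref{localH} to this family; $Z$ and $A$ now refer to $Y$. Over a compact set of admissible times, we obtain finitely many local Hamiltonians $H_j$ covering $D_Y$, all with $\eta=0$. By \eqref{dH}, each $\delta H_j/H_j$ is bounded. On overlaps $d(H_j-H_k)$ is a section of $\mathcal L^1(A)$. Since $A\ge0$, it follows that $H_j-H_k$ is a section of $\OO(A)$. If $\varepsilon$ is a local equation of $Z-A$, then
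\[
\log|H_j/H_k|=O(|\varepsilon|),\qquad\varepsilon\delta\ \text{is holomorphic}.
\]
Take a smooth partition of unity $\chi_j$ and put $\rho=\sum\chi_j\log|H_j|^2$. This function tends to $+\infty$ at $D_Y$. In the $k$-th chart,
\[
\delta\rho=\sum_j\chi_j\frac{\delta H_j}{H_j}+\sum_j(\delta\chi_j)\log\Bigl|\frac{H_j}{H_k}\Bigr|^2=O(1).
\]
So $\rho$ has bounded derivative along a trajectory near $D_Y$, and no trajectory tends to $D_Y$.

Finally, the map $X\dashrightarrow Y$ has finitely many points of indeterminacy. Outside a discrete set of times, each of them either stays in $D$ or stays away from $D$. The map is then holomorphic at all points of $E$ near $D$, and it takes trajectories to trajectories. A trajectory with no accumulation point in $E$ would tend to $D$. By \eqref{pull} its image would tend to $D_Y$, which is impossible. This proves Theorem~\ref{ham}.

\section{Examples}\label{sec6}

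\subsection{Example 1: the Takasaki system}

Take \eqref{tak} with $\beta\ne0$, on the minimal surface of \cite[Section 3.2]{FS}. Its boundary is a tree of curves $C_1,\dots,C_{15}$, with $C_4^2=-4$ and $C_i^2=-2$ otherwise. The curve $C_3$ meets $C_1,C_2,C_4$, and $C_5$ meets $C_4,C_6,C_{11}$. The curves $C_6,\dots,C_{10}$ and $C_{11},\dots,C_{15}$ form chains. The four branching divisors cross $C_1,C_2,C_{10},C_{15}$ transversally. The divisor
\[
Z=C_1+C_2+2C_3+2C_4+6C_5+\sum_{j=1}^5(6-j)(C_{5+j}+C_{10+j})
\]
is orthogonal to every $C_i$, so the intersection matrix is negative semi-definite.

The four charts $(x,y)$ of \cite[Section 2.2]{FS} give (H2), with $\omega=\pm y\,dx\wedge dy$ and polynomial Hamiltonians. Each $C_i$ other than $C_4$ is, in one of these charts, the monomial valuation with $\ord y=1$ and $\ord x=-z_i$. Along it the Hamiltonian has order $-z_i$, while $xy^2$ has order $2-z_i$. For $C_4$ we have $\ord y=0$ and $\ord x=-1$, and the two orders are $-2$ and $-1$. In each case $\Omega$ has the shape \eqref{shape}, so $C_i$ is vertical.

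Theorem~\ref{ham} therefore applies. All four local monodromies equal $(q,q')\mapsto(-q,-q')$, so $N=2$. Outside a discrete set of times, we recover the double cover and the algebro-Painlev\'e property without using $\pain{IV}$ or its Painlev\'e property.

\subsection{Example 2: monomial substitutions are not enough}

Substitute $w=y^3-3y$ in the equation $\pain{IV}$ for $w$. The result is a rational second-order equation for $y$, and $L=K(y,y')$ is a cubic extension of $K(w,w')$. By the converse in Theorem~\ref{main}, it has an algebraically regularisable model with inaccessible boundary.

We have $w-2=(y+1)^2(y-2)$, so $y$ branches where $y=-1$ and $w'\ne0$. Hence $L_0\neq L$, and so $L_0=K(w,w')$. The discriminant $27(4-w^2)$ is not a square in this field, so $L/L_0$ is not Galois. By Theorem~\ref{main}(c), no birational model of this algebro-Painlev\'e equation is monomially regularisable with inaccessible boundary.

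\subsection{Example 3: the substitutions must be algebraic}

The equation $y'=(y-1)/y$ is regular on $\p^1\times\C$ except at $y=0$. There the holomorphic substitution $z=(y-1)e^y$ gives $z'=z$. The boundary is empty. However, for $b\neq0$ the solution curve $(y-1)e^y=be^t$ is connected and has infinitely many sheets. So part (b) of Theorem~\ref{main} fails for transcendental substitutions.

Part (a) can fail even when all solutions are algebroid. Consider
\[
y'=\frac1{2y},\quad z'=\frac z{2y},\qquad\text{equivalently}\qquad z''=\frac{z'^2}{z}-\frac{2z'^3}{z^2}.
\]
The solutions are $y=\sqrt{t-a}$, $z=be^{y}$. They satisfy $z^2-2b\cosh(\sqrt{t-a})\,z+b^2=0$, so they are algebroid with two sheets. The local monodromy along $y=0$ is $(y,z)\mapsto(-y,ze^{-2y})$.

Suppose that some finite extension of $K(y,z)$ had a subfield of finite index with no movable branching. That subfield would be fixed by the local monodromy over $y=0$. Then $ze^{-2y}$ would be algebraic over $K(y,z)$, which is false. So this algebro-Painlev\'e equation is not algebraically related to any system with the Painlev\'e property. By Theorem~\ref{main}, it has no algebraically regularisable model with inaccessible boundary.

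\section{Discussion}

Algebraic regularisability with inaccessible boundary characterises, up to birational equivalence and a discrete set of times, the finite covers of systems with an Okamoto space. Monomial regularisability forces the cover to be Galois. Example 2 shows that the monomial notion is strictly narrower than the algebraic one, and Example 3 shows that the algebraic notion is strictly narrower than the algebro-Painlev\'e property. In particular, the construction of \cite{FS} cannot be extended to equations that do not reduce to a system with the Painlev\'e property, although such equations exist.

Two limitations remain. Outside the setting of Theorem~\ref{ham}, inaccessibility is a hypothesis, and it would be useful to have a geometric criterion for it in higher order. In Theorem~\ref{ham} the discrete set of excluded times comes from the construction of the quotient, and we have not shown that it consists only of true fixed singularities. Finally, the local monodromy in the second equation of Example 3 is transcendental but elementary. It would be interesting to know which transcendental monodromies are compatible with finitely many sheets.

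\begin{thebibliography}{99}

\bibitem{DK1} M. Dell'Atti and T. Kecker, \emph{Geometric approach for the identification of Hamiltonian systems of quasi-Painlev\'e type}, arXiv:2402.19053.

\bibitem{DK2} M. Dell'Atti and T. Kecker, \emph{Spaces of initial conditions for quartic Hamiltonian systems of Painlev\'e and quasi-Painlev\'e type}, arXiv:2412.17135.

\bibitem{Die} A. P. Dietzmann, \emph{On $p$-groups}, Dokl. Akad. Nauk SSSR \textbf{15} (1937).

\bibitem{DJ} J. J. Duistermaat and N. Joshi, \emph{Okamoto's space for the first Painlev\'e equation in Boutroux coordinates}, arXiv:1010.5563.

\bibitem{FH} G. Filipuk and R. G. Halburd, \emph{Movable algebraic singularities of second-order ordinary differential equations}, arXiv:0804.2859.

\bibitem{FS} G. Filipuk and A. Stokes, \emph{Takasaki's rational fourth Painlev\'e-Calogero system and geometric regularisability of algebro-Painlev\'e equations}, arXiv:2209.10515.

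\bibitem{FS2} G. Filipuk and A. Stokes, \emph{On Hamiltonian structures of quasi-Painlev\'e equations}, J. Phys. A \textbf{56} (2023).

\bibitem{Hal} R. Halburd, \emph{Global branching of solutions to ODEs and integrability}, arXiv:2502.15103.

\bibitem{HK} R. Halburd and T. Kecker, \emph{Local and global finite branching of solutions of ordinary differential equations}, in Proceedings of the Workshop on Complex Analysis and its Applications to Differential and Functional Equations, University of Eastern Finland, 2014.

\bibitem{HJR} V. Heu, N. Joshi and M. Radnovi\'c, \emph{Global asymptotics of the sixth Painlev\'e equation in Okamoto's space}, arXiv:2203.16016.

\bibitem{Hor} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{KF} T. Kecker and G. Filipuk, \emph{Regularising transformations for complex differential equations with movable algebraic singularities}, arXiv:2101.03432.

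\bibitem{Ok} K. Okamoto, \emph{Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P. Painlev\'e}, Japan. J. Math. \textbf{5} (1979), 1--79.

\bibitem{Sak} H. Sakai, \emph{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Comm. Math. Phys. \textbf{220} (2001), 165--229.

\bibitem{Takano} K. Takano, \emph{Defining manifolds for Painlev\'e equations}, in Toward the Exact WKB Analysis of Differential Equations, Linear or Non-linear, Kyoto University Press, 2000.

\bibitem{Tak} K. Takasaki, \emph{Painlev\'e--Calogero correspondence revisited}, J. Math. Phys. \textbf{42} (2001), 1443--1473.

\bibitem{Ush} V. I. U\v{s}akov, \emph{Topological $\overline{FC}$-groups}, Sibirsk. Mat. Zh. \textbf{4} (1963).

\end{thebibliography}

\end{document}
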